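\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\Gamma}

\title{Divergence of the Linear Sampling Method\\ for Limited-Aperture Far Field Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The linear sampling method images an obstacle by solving the far field equation with Tikhonov regularization. Its convergence is known for full-aperture data, but has remained open when the incident and observation apertures differ. In this paper, we show that the method can fail in three dimensions, even for a sound-soft ball and exact data. For any two sufficiently small spherical caps with nonparallel axes, the regularized Herglotz waves diverge on a set of interior sampling points of positive volume. For suitable caps they diverge on more than $64\%$ of the ball. We also prove that, for every incident aperture and every sufficiently small observation cap, no cutoff of the usual norm indicator recovers the ball. The last two results cover noisy data and Morozov's principle.
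\end{abstract}

\smallskip
{\bf Key words.} linear sampling method, inverse scattering, limited aperture, Tikhonov regularization, spherical harmonics.

\smallskip
{\bf AMS subject classifications.} 35R30, 65J20, 65N21, 78A46

\section{Introduction}

Sampling methods are widely used in inverse scattering because they need neither a forward solver nor knowledge of the boundary condition \cite{CC,CK,KG}. The first of them is the linear sampling method (LSM) of Colton and Kirsch \cite{CoKi}. For each sampling point $z$, it solves an integral equation $Fg=\Phi_z$ by Tikhonov regularization, often with Morozov's principle \cite{CPP}. The point is assigned to the obstacle $D$ when $g$, or the Herglotz wave $v_g$ with kernel $g$, is small.

Three kinds of theory are available. The original theory shows that, for $z\in D$, \emph{some} approximate solutions have Herglotz waves that are bounded in $D$, and that for $z\notin D$ none do \cite{CC}. It does not show that regularization selects these solutions. The second kind rests on the factorization method \cite{Ki}. Arens \cite{Ar} proved that, for a sound-soft obstacle and full aperture, the Herglotz waves of the Tikhonov solutions converge in $D$ for every $z\in D$. This line was continued in \cite{AL09,AL15} and by Hanke \cite{Ha}, who also questioned the robustness of a common implementation. All of it needs a symmetric factorization of $F$. The third kind changes the method. The generalized LSM of Audibert and Haddar \cite{AH14} replaces the Tikhonov penalty, and a further penalty is added in \cite{AH17} for different incident and observation apertures, where the symmetry is lost. One may also complete the data first \cite{DLMZ}.

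This leaves the question of whether the classical method is valid for general apertures. A loss of image quality with limited aperture is well documented (see, e.g., \cite{CHM}), but it could be an effect of noise alone. To our knowledge, there has been neither a convergence proof nor a counterexample.

We answer the question in the negative, with $D$ a ball. Arens' theorem fails for every pair of sufficiently small caps with nonparallel axes (Theorem~\ref{th:all}). If the observation cap is much smaller than the incident cap, then divergence occurs at every point of an explicit part of $D$, for every choice of regularization parameters tending to zero (Theorem~\ref{th:point}). The norm indicator $\|g\|$ fails as well, even with incident waves from all directions: it is much larger at interior points than at certain distant exterior points (Theorem~\ref{th:norm}).

The mechanism resembles Runge's phenomenon. Among the spherical harmonics of a high degree, a small cap most easily generates, and most easily observes, those concentrated near the great circle orthogonal to its axis. For two different axes, the inner products between these families are exponentially small. The regularized solution has to fit one family with the other, and so it becomes exponentially large.

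The results are asymptotic, and we do not optimize the aperture thresholds. We make no claim about coinciding apertures or about the pointwise indicator $|v_g(z)|$ of \cite{AL09}.

Section~2 formulates the method. Section~3 collects properties of spherical harmonics on caps, and Section~4 derives a priori estimates for the regularized solutions. The Herglotz waves and the norm indicator are treated in Sections~5 and~6, respectively.

\subsection{Notation}

Let $\Sp$ be the unit sphere in $\mathbb{R}^3$. The inner product and norm of $L^2(\Sp)$ are $(\cdot,\cdot)$ and $\|\cdot\|$. For $\G\subset\Sp$, the norm of $L^2(\G)$ is $\|\cdot\|_\G$, and functions on $\G$ are extended by zero. Let $\cH_l$ be the space of spherical harmonics of degree $l$, and let $\cP_L=\cH_0\oplus\dots\oplus\cH_L$. The orthogonal projections onto $\cH_l$, $\cP_L$, and $\cP_L^\perp$ are $P_l$, $P_{\le L}$, and $P_{>L}$.

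For $\bc\in\Sp$ and $0<\e\le1$, define the cap
\[
\G(\bc,\e)=\{x\in\Sp:\ |x-\bc|<\e\}.
\]
Let $t=x\cdot\bc$, and let $\varphi$ be the azimuth about $\bc$. A function $f(t)e^{im\varphi}$ is said to have \emph{order $m$ about $\bc$}, and $Q^{\bc}_m$ is the orthogonal projection onto such functions. It commutes with $P_l$ and with restriction to $\G(\bc,\e)$. The elements of $\cP_L$ of order $m$ are
\begin{equation}\label{sector}
(1-t^2)^{|m|/2}\,p(t)\,e^{im\varphi},\qquad \deg p\le L-|m| .
\end{equation}
The letters $c$ and $C$ stand for positive constants that may change from line to line.

\section{Linear Sampling Formulation}

\subsection{Scattering Problem}

Let $D$ be the open unit ball; other radii follow by scaling. Fix a wave number $k>0$ such that $k^2$ is not a Dirichlet eigenvalue of $-\Delta$ in $D$. Let $u^\infty(\hat x,d)$ be the far field pattern produced by the plane wave $e^{ikx\cdot d}$ and the sound-soft obstacle $D$. Set
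\[
(Fg)(\hat x)=\int_\Sp u^\infty(\hat x,d)g(d)\,ds,\qquad
v_g(x)=\int_\Sp e^{ikx\cdot d}g(d)\,ds,\qquad
\Phi_z(\hat x)=\frac{e^{-ikz\cdot\hat x}}{4\pi}.
\]
Let $j_l$ and $h_l$ be the spherical Bessel and Hankel functions, and let $\{Y_l^m\}$ be an orthonormal basis of $\cH_l$. Separation of variables gives \cite[Chapters 2 and 3]{CK}
\begin{equation}\label{series}
\begin{gathered}
F=\sum_l\lambda_lP_l,\qquad \lambda_l=\frac{4\pi i}{k}\,\frac{j_l(k)}{h_l(k)},\qquad
v_g(x)=4\pi\sum_l i^lj_l(k|x|)(P_lg)(\hat x),\\
P_l\Phi_z=(-i)^lj_l(k|z|)\sum_m\overline{Y_l^m(\hat z)}\,Y_l^m ,
\end{gathered}
\end{equation}
where $\hat z=z/|z|$. Put $s_l=k^l/(2l+1)!!$. Then $|j_l(kt)|\le s_lt^l$ for $t\ge0$. Moreover, uniformly for bounded $t$,
\[
j_l(kt)=s_lt^l\,(1+O(1/l)),\qquad |h_l(k)|=\frac{1+O(1/l)}{(2l+1)ks_l}.
\]
Since no $j_l(k)$ vanishes, we have for all $l\geq 0$
\begin{equation}\label{lambda}
c\,(l+1)s_l^2\le|\lambda_l|\le C\,(l+1)s_l^2 .
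\end{equation}
Similarly, for $0<r\le1$ there is $c_r>0$ with
\begin{equation}\label{Nl}
N_l(r):=\Big(\int_0^rj_l(kt)^2t^2\,dt\Big)^{1/2}\ge\frac{c_r\,r^ls_l}{l+1}.
\end{equation}
In particular,
\begin{equation}\label{herg}
\|v_g\|_{L^2(D)}\ge 4\pi N_l(1)\|P_lg\|\ge\frac{c\,s_l}{l+1}\,\|P_lg\|.
\end{equation}

\subsection{Regularized Far Field Equation}

Let the open sets $\G_1,\G_2\subset\Sp$ be the incident and observation apertures. For $\alpha>0$ and $\psi\in L^2(\Sp)$, define
\[
J_\alpha(g;\psi)=\|Fg-\psi\|_{\G_2}^2+\alpha\|g\|^2,\qquad g\in L^2(\G_1).
\]
The LSM computes the minimizer $g_{\alpha,z}$ of $J_\alpha(\cdot\,;\Phi_z)$. We call $g\in L^2(\G_1)$ \emph{admissible for $(\alpha,\psi)$} if
\[
J_\alpha(g;\psi)\le18\min J_\alpha(\cdot\,;\psi).
\]
This class contains the usual solutions computed from noisy data.

\begin{lem}\label{noise}
Let $F_\tau:L^2(\G_1)\to L^2(\G_2)$ be linear with $\|F_\tau g-Fg\|_{\G_2}\le\tau\|g\|$ for all $g$. Let $g$ minimize the functional $J^\tau_\alpha(\cdot\,;\psi)$ obtained by replacing $F$ with $F_\tau$.
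\begin{enumerate}
\item If $\alpha\ge\tau^2$, then $g$ is admissible for $(\alpha,\psi)$.
\item If $\alpha$ obeys Morozov's principle $\|F_\tau g-\psi\|_{\G_2}=\tau\|g\|$, then $g$ is admissible for $(\tau^2,\psi)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\alpha\ge\tau^2$, the triangle inequality gives $J_\alpha\le3J^\tau_\alpha\le9J_\alpha$, which proves the first claim. For the second, no $g'$ has both a smaller norm and a smaller residual than $g$. Hence $J^\tau_{\tau^2}(g';\psi)\ge\tau^2\|g\|^2=\frac12J^\tau_{\tau^2}(g;\psi)$. It follows that $J_{\tau^2}(g;\psi)\le18J_{\tau^2}(g';\psi)$.
\end{proof}

Given axes $\ba,\bb\in\Sp$ with $\ba\ne\pm\bb$, we write
\[
\omega=\frac{1+|\ba\cdot\bb|}{2}\in[\tfrac12,1),\qquad
\rho(z)=\operatorname{dist}(z,\mathbb{R}\bb),\qquad
\Lambda(\alpha)=\frac{\log(1/\alpha)}{\log\log(1/\alpha)} .
\]

\section{Spherical Harmonics on Caps}

\subsection{One Cap}

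In this subsection $\G=\G(\bc,\e)$, and orders are taken about $\bc$.

\begin{lem}\label{remez}
Let $q\in\cP_L$ have the form \eqref{sector}. Then
\begin{equation}\label{rem1}
\max_{t\in\mathbb{C},\ |t-1|\le4}|p(t)|\le162^L\,\e^{|m|-2L-1}\|q\|_\G .
\end{equation}
In particular, $\|q\|\le4\cdot162^L\,\e^{|m|-2L-1}\|q\|_\G$.
\end{lem}

\begin{proof}
On $I=[1-\e^2/2,\,1-\e^2/4]$ we have $1-t^2\ge\e^2/4$, so that
\[
\|q\|_\G^2\ge2\pi(\e/2)^{2|m|}\|p\|_{L^2(I)}^2 .
\]
Expand $p$ in the Legendre polynomials of $I$. The affine map of $I$ onto $[-1,1]$ sends the disc $|t-1|\le4$ into $|\xi|\le40/\e^2$. There the Legendre polynomial of degree $i$ is bounded by $(2|\xi|+1)^i\le(81/\e^2)^i$. With $d=L-|m|$, the Cauchy--Schwarz inequality gives
\[
|p(t)|\le(d+1)\,(2/\e)\,(81/\e^2)^d\,\|p\|_{L^2(I)} .
\]
These two inequalities and $d+1\le2^d$ imply \eqref{rem1}.
\end{proof}

Taking $\e=1$ in \eqref{rem1} and using \eqref{series}, we obtain, for $Z\geq1$,
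\begin{equation}\label{phi}
\|Q^{\bb}_mP_l\Phi_z\|\le(162Z)^l\,s_l\,\eta^{|m|}\qquad\mbox{if }|z|\le Z\mbox{ and }\rho(z)\le\eta .
\end{equation}

Next we construct a density on $\G$ with prescribed moments. We write it as the adjoint of the moment map applied to a dual unknown, so that a lower bound for the adjoint gives an upper bound for the density. This is the LL* technique; see \cite{CMMR,CFZ}.

\begin{lem}\label{synth}
For each $u\in\cP_L$ there is $g\in L^2(\G)$ with $P_{\le L}g=u$ and
\[
\|Q^{\bc}_mg\|\le4\cdot162^L\,\e^{|m|-2L-1}\|Q^{\bc}_mu\|\quad\mbox{for all }m .
\]
\end{lem}

\begin{proof}
Let $\chi$ be the indicator function of $\G$. By Lemma~\ref{remez}, there is a unique $q\in\cP_L$ with
\[
(\chi q,\chi q')=(u,q')\quad\forall\,q'\in\cP_L .
\]
Then $g=\chi q$ satisfies $P_{\le L}g=u$. Choosing $q'=Q^{\bc}_mq$ gives $\|Q^{\bc}_mg\|^2\le\|Q^{\bc}_mu\|\,\|Q^{\bc}_mq\|$. Now apply Lemma~\ref{remez} to $Q^{\bc}_mq$.
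\end{proof}

\begin{lem}\label{reduce}
Let $Y\in\cH_l$ have order $m$, and let $L\ge0$. There is $q\in\cP_L$ with
\[
\|q\|\le8\cdot162^l\,\|Y\|\quad\mbox{and}\quad\|Y-q\|_\G\le8\cdot162^l\,\e^{2L-|m|}\|Y\| .
\]
\end{lem}

\begin{proof}
Write $Y$ in the form \eqref{sector} with $p(t)=\sum_ic_i(1-t)^i$. By \eqref{rem1} with $\e=1$ and Cauchy's estimate, $|c_i|\le4^{-i}162^l\|Y\|$. Define $q$ by keeping the terms with $i<i_0:=\max(0,L-|m|+1)$. The first bound follows from $0\le1-t\le2$. On $\G$, both $1-t$ and $1-t^2$ are at most $\e^2$, so $|Y-q|\le2\cdot162^l\e^{|m|+2i_0}\|Y\|$. Finally, $|m|+2i_0\ge2L-|m|$.
\end{proof}

\subsection{Two Axes}

We use the standard model of the representations of $SU(2)$ \cite[Chapter 15]{Wi}. It identifies $\cH_l$ with the binary forms of degree $2l$. Each axis $\bc$ has two linear forms $\sx_{\bc},\sy_{\bc}$ such that
\[
\binom{2l}{l-m}^{1/2}\sx_{\bc}^{\,l+m}\sy_{\bc}^{\,l-m},\qquad|m|\le l,
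\]
is an orthonormal basis, whose $m$th element has order $m$ about $\bc$. For the axes $\ba$ and $\bb$,
\[
\sx_{\bb}=A\sx_{\ba}+B\sy_{\ba},\quad\sy_{\bb}=-\bar B\sx_{\ba}+\bar A\sy_{\ba},\quad
|A|^2=\frac{1+\ba\cdot\bb}2,\quad|B|^2=\frac{1-\ba\cdot\bb}2 .
\]
Note that $AB\ne0$. Define unit vectors in $\cH_n$ by
\[
e_n=\sx_{\ba}^{2n},\qquad f_n=\sx_{\bb}^{2n}\ \mbox{ if }\ba\cdot\bb\ge0,\qquad f_n=\sy_{\bb}^{2n}\ \mbox{ otherwise}.
\]
For $0<\delta<1$, set
\[
\Pi^{\bc}=\sum_{|m|\ge(1-\delta)n}Q^{\bc}_m,\qquad\vartheta=\omega\,e^{E(\delta/2)},\qquad E(x)=-x\log x-(1-x)\log(1-x).
\]
Thus $\vartheta\to\omega$ as $\delta\to0$.

\begin{lem}\label{overlap}
We have $|(e_n,f_n)|=\omega^n$, $\ \|\Pi^{\ba}f_n\|\le2\vartheta^n$, and $\|\Pi^{\bb}e_n\|\le2\vartheta^n$.
\end{lem}

\begin{proof}
Since $\omega=\max(|A|^2,|B|^2)$, the binomial theorem gives the first claim. It also shows that $\|Q^{\ba}_mf_n\|^2$ and $\|Q^{\bb}_me_n\|^2$ are at most $\binom{2n}{n-|m|}\omega^{2n}$. Now use the entropy bound $\sum_{i\le\delta n}\binom{2n}i\le e^{2nE(\delta/2)}$.
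\end{proof}

The next lemma matches the extreme orders about $\bb$ with twice as many high orders about $\ba$.

\begin{lem}\label{hermite}
Let $u\in\cH_l$, and let $\nu\ge0$ be an integer. There is $\tilde u\in\cH_l$ such that $\tilde u$ contains only orders $m>l-2\nu$ about $\ba$, the difference $u-\tilde u$ contains only orders $|m|\le l-\nu$ about $\bb$, and
\[
\|\tilde u\|\le C^{l+1}\Big\|\sum_{|m|>l-\nu}Q^{\bb}_mu\Big\| ,
\]
where $C$ depends only on $\ba\cdot\bb$.
\end{lem}

\begin{proof}
If $\nu>l$, take $\tilde u=u$. Otherwise, we may assume that $u=\sum_{|m|>l-\nu}Q^{\bb}_mu$. Setting $\sx_{\ba}=1$ and $\sy_{\ba}=\zeta$ turns forms into polynomials in $\zeta$ of degree at most $2l$. Then $W=\sx_{\bb}\sy_{\bb}$ has degree exactly two, because $AB\ne0$. Divide with remainder:
\[
u=W^\nu y+\tilde u,\qquad\deg\tilde u<2\nu,\qquad\deg y\le2l-2\nu .
\]
The degree of $\tilde u$ gives the condition on the orders about $\ba$. The form $u-\tilde u$ is divisible by $(\sx_{\bb}\sy_{\bb})^\nu$, which gives the condition on the orders about $\bb$.

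Choose $\varrho\ge2$ such that $|W(\xi)|\ge1$ for $|\xi|\ge\varrho$. For $|\zeta|=1$,
\[
y(\zeta)=\frac1{2\pi i}\oint_{|\xi|=\varrho}\frac{u(\xi)\,d\xi}{W(\xi)^\nu(\xi-\zeta)} .
\]
Let $\|\cdot\|_\infty$ be the maximum norm on the unit circle. Then $\|y\|_\infty\le2\varrho^{2l}\|u\|_\infty$ and $\|W\|_\infty\le2$. Hence $\|\tilde u\|_\infty\le(1+2^{l+1}\varrho^{2l})\|u\|_\infty$. The estimate follows because $\|u\|\le\|u\|_\infty\le2^l\|u\|$ on $\cH_l$.
\end{proof}

\section{A Priori Estimates}

In this section $\G_2=\G(\bb,\e_2)$ and $\G_1\supset\G(\ba,\e_1)$. We fix $Z\ge1$ and use the \emph{parameters}
\[
K\ge1,\qquad\eta\in(0,1],\qquad\delta,\ \e_1,\ \e_2\in(0,1).
\]

\subsection{Scales}

Define a residual scale, a norm scale, and their squared ratio by
\[
R_n=K^{-n}\e_2^{\,n}s_n,\qquad G_n=K^n\e_1^{-n}/s_n,\qquad\alpha_n=(R_n/G_n)^2 .
\]
Since $s_{l+1}/s_l=k/(2l+3)$, the sequence $\alpha_n$ eventually decreases. It satisfies $\alpha_n/\alpha_{n+1}=O(n^4)$ and $\log(1/\alpha_n)=(4+o(1))\,n\log n$. To each small $\alpha$ we assign the large integer $n$ with
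\begin{equation}\label{nalpha}
\alpha_{n+1}<\alpha\le\alpha_n,\qquad\mbox{so that}\qquad n=(\tfrac14+o(1))\,\Lambda(\alpha).
\end{equation}
Put $w=\lceil n/\sqrt{\log n}\,\rceil$ and $n_\pm=n\pm w$.

We write $X\preceq X'$ if $X\le C^nX'$ for all large $n$, where \emph{$C$ depends only on $k$, $\ba$, $\bb$, and $Z$}. How large $n$ must be may depend on the parameters, but not on $z$, $\alpha$, or $g$. Thus powers of $n$, and $O(w)$th powers of the parameters or their inverses, are $\preceq1$.

We write $o_n$ for any sequence with $o_n^{1/n}\to0$; it may depend on the parameters. Because $w\log n/n\to\infty$, for every fixed $C$ we have
\begin{equation}\label{neg}
s_n/s_{n_-}\le o_n,\qquad\sum_{l>n_+}C^ls_l\le o_ns_n,\qquad\sup_{l>n_+}|\lambda_l|\le o_ns_n^2 .
\end{equation}
For large $n$, also $s_l\ge s_{n_-}$ when $l\le n_-$, and $s_l\le s_{n_-}$ when $l\ge n_-$.

We consider data $\psi$ such that
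\begin{equation}\label{data}
\|P_l\psi\|\preceq s_l\quad(l\le n_-)\qquad\mbox{and}\qquad\|P_{>n_+}\psi\|\le o_ns_n .
\end{equation}
By \eqref{phi} and \eqref{neg}, this holds for $\psi=\Phi_z$ when $|z|\le Z$ and $\rho(z)\le1$.

\subsection{Upper Bounds}

The bounds that we seek are
\begin{equation}\label{fit}
\|Fg-\psi\|_{\G_2}\preceq\eta^nR_n\qquad\mbox{and}\qquad\|g\|\preceq\eta^nG_n .
\end{equation}

\begin{lem}\label{transfer}
If some $g^*\in L^2(\G_1)$ satisfies \eqref{fit}, then so does every $g$ that is admissible for $(\alpha,\psi)$.
\end{lem}

\begin{proof}
Since $\alpha\le\alpha_n$, we have $J_\alpha(g;\psi)\le18J_\alpha(g^*;\psi)\preceq\eta^{2n}R_n^2$. This bounds the residual. It also bounds $\|g\|$, because $1/\alpha\preceq1/\alpha_n$.
\end{proof}

\begin{lem}\label{compet}
Let $\e_2\le\eta^2\e_1^2$, $|z|\le Z$, and $\rho(z)\le\eta$. Then every $g$ that is admissible for $(\alpha,\Phi_z)$ satisfies \eqref{fit} with $\psi=\Phi_z$.
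\end{lem}

\begin{proof}
By Lemma~\ref{transfer}, it suffices to construct one such density. We first approximate $\Phi_z$ on $\G_2$ by an element $u\in\cP_{n_+}$, and then generate $u$ from $\G(\ba,\e_1)$.

Put $\kappa=\e_2/\eta<1$. For $n_-<l\le n_+$, let $\psi_l=P_l\Phi_z$, and let $\nu=\nu_l$ be the least nonnegative integer with
\begin{equation}\label{nu}
s_l\,\kappa^\nu\le K^{-n}s_n .
\end{equation}
Let $\tilde\psi_l$ be given by Lemma~\ref{hermite}. By \eqref{phi}, $\|\tilde\psi_l\|\preceq s_l\eta^{l-\nu}$. The difference $\psi_l-\tilde\psi_l$ contains only orders $|m|\le l-\nu$ about $\bb$, and its component of order $m$ has norm $\preceq s_l\eta^{|m|}$. Apply Lemma~\ref{reduce} on $\G_2$ with $L=n_-$ to each component. This gives $q_l\in\cP_{n_-}$ with $\|q_l\|\preceq s_l$ and
\[
\|\psi_l-\tilde\psi_l-q_l\|_{\G_2}
\preceq s_l\max_{|m|\le l-\nu}\eta^{|m|}\e_2^{2n-|m|}
\preceq s_l\,\kappa^\nu(\eta\e_2)^n\le\eta^nR_n .
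\]
(If $\nu>l$, the difference vanishes and $q_l=0$.) Set
\[
u_0=P_{\le n_-}\Phi_z+\sum_lq_l\in\cP_{n_-}\qquad\mbox{and}\qquad u=u_0+\sum_l\tilde\psi_l .
\]
By the last estimate and \eqref{data}, $\|u-\Phi_z\|_{\G_2}\preceq\eta^nR_n$.

Lemma~\ref{synth} with $L=n_+$ provides densities $g_0$ and $g_l$ on $\G(\ba,\e_1)$ such that
\[
P_{\le n_+}g_0=F^{-1}u_0\qquad\mbox{and}\qquad P_{\le n_+}g_l=\tilde\psi_l/\lambda_l .
\]
By \eqref{lambda}, $\|F^{-1}u_0\|\preceq1/s_{n_-}$. Hence $\|g_0\|\preceq\e_1^{-2n}/s_{n_-}\le o_n/s_n$.

If $\nu=0$, then $\tilde\psi_l=0$ and $g_l=0$. If $\nu\ge1$, the minimality in \eqref{nu} gives $1/s_l\preceq K^n\kappa^\nu/s_n$. All orders of $\tilde\psi_l$ about $\ba$ satisfy $|m|\ge l-2\nu$. Therefore
\[
\|g_l\|\preceq\e_1^{-n-2\nu}\,\frac{\eta^{n-\nu}}{s_l}
\preceq\eta^nG_n\Big(\frac{\e_2}{\eta^2\e_1^2}\Big)^\nu\le\eta^nG_n .
\]
Thus $g^*=g_0+\sum_lg_l$ satisfies the second bound in \eqref{fit}. Finally, $Fg^*-u=FP_{>n_+}g^*$ has norm at most $o_ns_n$ by \eqref{neg}, and the first bound follows.
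\end{proof}

\subsection{Lower Bounds}

A density that satisfies \eqref{fit} must reproduce the coefficient of the data along $f_n$. If the density is supported in a small cap about $\ba$, it can do so only through the exponentially small component $\Pi^{\ba}f_n$.

\begin{lem}\label{lower}
Let $\psi$ satisfy \eqref{data}, and let $g\in L^2(\Sp)$ satisfy \eqref{fit} with $\eta=1$. There is $C_1\ge1$, independent of the parameters, such that for large $n$
\begin{equation}\label{low1}
|\lambda_n(g,f_n)-(\psi,f_n)|\le(C_1/K)^n\,s_n .
\end{equation}
If, in addition, $g$ is supported in $\G(\ba,\e_1)$, then
\begin{equation}\label{low2}
|(g,f_n)|\le2\vartheta^n\|P_ng\|+(C_1K\e_1^\delta)^n/s_n .
\end{equation}
\end{lem}

\begin{proof}
Let $u=P_{\le n_+}(Fg-\psi)$. By \eqref{neg}--\eqref{fit}, we have $\|P_{>n_+}(Fg-\psi)\|\le o_ns_n$, and so $\|u\|_{\G_2}\preceq R_n$. Lemma~\ref{remez} then gives
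\begin{equation}\label{um}
\|Q^{\bb}_mu\|\preceq\e_2^{|m|-2n}R_n .
\end{equation}
Since $f_n$ has order $\pm n$ about $\bb$, we obtain $|(u,f_n)|\preceq K^{-n}s_n$. This is \eqref{low1}.

Summing \eqref{um} over $m$ gives $\|u\|\preceq\e_2^{-n}s_n$. For $l\le n_-$, it follows that
\[
\|P_lg\|\le\frac{\|P_l\psi\|+\|u\|}{|\lambda_l|}\preceq\frac{\e_2^{-n}}{s_{n_-}} .
\]
Hence $\|P_{\le n_-}g\|\le o_n/s_n$.

The function $f'=f_n-\Pi^{\ba}f_n$ contains only orders $|m|<(1-\delta)n$ about $\ba$. By Lemma~\ref{reduce} with $L=n_-$, there is $q\in\cP_{n_-}$ with
\[
\|q\|\preceq1\qquad\mbox{and}\qquad\|f'-q\|_{\G(\ba,\e_1)}\preceq\e_1^{(1+\delta)n}.
\]
Now write
\[
(g,f_n)=(P_ng,\Pi^{\ba}f_n)+(g,f'-q)+(P_{\le n_-}g,q).
\]
The first term is at most $2\vartheta^n\|P_ng\|$ in modulus, by Lemma~\ref{overlap}. The second is $\preceq\e_1^{(1+\delta)n}G_n=(K\e_1^\delta)^n/s_n$. The third is at most $o_n/s_n$. This proves \eqref{low2}.
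\end{proof}

The constant $C_1$ depends on the implied constants in \eqref{data} and \eqref{fit}. In each application below, these are independent of the parameters. We fix one $C_1$ for all applications, and choose the parameters afterwards.

We also need the coefficient of $\Phi_z$ along $f_n$. We have $|f_n(\hat z)|=c_n(\rho(z)/|z|)^n$, and $\|f_n\|=1$ forces $c_n\ge(4\pi)^{-1/2}$. By \eqref{series}, for large $n$,
\begin{equation}\label{coef}
|(\Phi_z,f_n)|\ge\tfrac18\,s_n\,\rho(z)^n\qquad\forall\,z\in D .
\end{equation}

\section{Divergence of the Herglotz Waves}

In this section $\G_1=\G(\ba,\e_1)$ and $\G_2=\G(\bb,\e_2)$ with $\ba\ne\pm\bb$. We take $Z=\eta=1$. Once $\delta$ has been chosen, we set
\[
K=4C_1\qquad\mbox{and}\qquad\e_0=K^{-2/\delta}.
\]

\begin{lem}\label{blow}
Let $\e_1\le\e_0$, and let $\psi$ and $g\in L^2(\G_1)$ satisfy \eqref{data} and \eqref{fit}. If $|(\psi,f_n)|\ge s_n\gamma^n/8$ with $\gamma\ge1/2$, then for large $n$
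\[
\|v_g\|_{L^2(D)}\ge c\,n^{-2}(\gamma/\vartheta)^n .
\]
\end{lem}

\begin{proof}
Both $C_1/K$ and $C_1K\e_1^\delta$ are at most $1/4$. By \eqref{low1} and \eqref{lambda}, $|(g,f_n)|\ge c\gamma^n/(ns_n)$. Then \eqref{low2} gives $\|P_ng\|\ge c(\gamma/\vartheta)^n/(ns_n)$, and \eqref{herg} gives the claim.
\end{proof}

\begin{thm}\label{th:point}
Let $\omega<\rho_0<1$. There are $\e_0,c>0$ with the following property. If $\e_1\le\e_0$ and $\e_2\le\e_1^2$, then for all sufficiently small $\alpha$,
\[
\|v_g\|_{L^2(D)}\ge e^{c\Lambda(\alpha)}
\]
for every $z\in D$ with $\rho(z)\ge\rho_0$ and every $g$ that is admissible for $(\alpha,\Phi_z)$.
\end{thm}

\begin{proof}
Choose $\delta$ so that $\vartheta<\rho_0$. Lemma~\ref{compet} gives \eqref{fit}. By \eqref{coef}, Lemma~\ref{blow} applies with $\gamma=\rho_0$. The result follows from \eqref{nalpha}.
\end{proof}

\begin{rem}
The points in Theorem~\ref{th:point} fill a fraction $(1-\rho_0^2)^{3/2}$ of $D$. For perpendicular axes, this can be made arbitrarily close to $(3/4)^{3/2}>0.64$. By Lemma~\ref{noise}, the divergence persists under Morozov's principle as the noise level tends to zero.
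\end{rem}

We now remove the relation between $\e_1$ and $\e_2$, so that equal caps are included. We use the inequality of Brudnyi and Ganzburg \cite{BG}. Let $U\subset\mathbb{R}^3$ be a convex body, and let $U'\subset U$ be measurable with $|U'|\ge(1-\mu)|U|$, where $0<\mu<1$. Then every real polynomial $p$ of degree at most $N$ satisfies
\begin{equation}\label{BG}
\sup_U|p|\le T_N\Big(\frac{1+\mu^{1/3}}{1-\mu^{1/3}}\Big)\sup_{U'}|p| ,
\end{equation}
where $T_N$ is the Chebyshev polynomial. The inequality extends to polynomials with values in a Hilbert space by testing with unit vectors and taking real parts.

\begin{thm}\label{th:all}
Let $\omega<r<1$. There are $\e_0,c>0$ with the following property. If $\e_1,\e_2\le\e_0$, then for all sufficiently small $\alpha$ the set
\[
\big\{z:\ |z|\le r,\ \ \|v_{g_{\alpha,z}}\|_{L^2(D)}\ge e^{c\Lambda(\alpha)}\big\}
\]
has volume at least $c$. Consequently, along any sequence $\alpha\to0$, the Herglotz waves are unbounded in $L^2(D)$ for all $z$ in a subset of $D$ of volume at least $c$.
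\end{thm}

\begin{proof}
Choose $\delta$ so that $\vartheta^2<r\omega$, and let $U=\{|z|\le r\}$. Define the linear map $S_\alpha\psi=v_g\in L^2(D)$, where $g$ minimizes $J_\alpha(\cdot\,;\psi)$. We first find data that $S_\alpha$ amplifies, and then write these data as a superposition of the $\Phi_z$.

By Lemma~\ref{reduce} on $\G_2$, there is $q\in\cP_{n_-}$ with
\[
\|q\|\preceq1\qquad\mbox{and}\qquad\|e_n-\Pi^{\bb}e_n-q\|_{\G_2}\preceq\e_2^{(1+\delta)n}.
\]
Set $\psi=s_n(\Pi^{\bb}e_n+q)$. Then \eqref{data} holds, and $|(\psi,f_n)|=s_n\omega^n$ by Lemma~\ref{overlap}. Since $e_n$ has order $n$ about $\ba$, Lemma~\ref{synth} gives $g^*\in L^2(\G_1)$ with
\[
P_{\le n_+}g^*=s_ne_n/\lambda_n\qquad\mbox{and}\qquad\|g^*\|\preceq\e_1^{-n}/s_n\le G_n .
\]
By \eqref{neg} and $K\e_2^\delta\le1$,
\[
\|Fg^*-\psi\|_{\G_2}\preceq s_n\e_2^{(1+\delta)n}+o_ns_n\preceq R_n .
\]
Lemma~\ref{transfer} and Lemma~\ref{blow} with $\gamma=\omega$ now yield
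\begin{equation}\label{amp}
\|S_\alpha\psi\|_{L^2(D)}\ge c\,n^{-2}(\omega/\vartheta)^n .
\end{equation}

By \eqref{series}, $\psi=\int_U\beta(z)\Phi_z\,dz$, where
\[
\beta(z)=\sum_{l\le n}\frac{i^lj_l(k|z|)}{N_l(r)^2}\,(P_l\psi)(\hat z),\qquad
\|\beta\|_{L^2(U)}^2=\sum_{l\le n}\frac{\|P_l\psi\|^2}{N_l(r)^2}.
\]
The terms with $l\le n_-$ contribute $o_n$, by \eqref{Nl} and \eqref{neg}. The only other nonzero term has $l=n$, and $\|P_n\psi\|\le2s_n\vartheta^n$. Hence $\|\beta\|_{L^2(U)}\le Cn(\vartheta/r)^n$. Together with \eqref{amp} and the linearity of $S_\alpha$, this gives, for large $n$,
\begin{equation}\label{sup}
\sup_{z\in U}\|S_\alpha\Phi_z\|_{L^2(D)}\ge c\,n^{-3}\Big(\frac{r\omega}{\vartheta^2}\Big)^n\ge e^{3\sigma n},
\qquad\sigma:=\tfrac14\log\frac{r\omega}{\vartheta^2}>0 .
\end{equation}

It remains to pass from the supremum to a set of positive volume. Comparing the minimizer with $g=0$ shows that $\|S_\alpha\|\le C\alpha^{-1/2}=e^{(2+o(1))n\log n}$. The Taylor polynomial of $z\mapsto\Phi_z$ of degree $3n$ has error at most $k^{3n+1}/(3n+1)!=e^{-(3+o(1))n\log n}$ on $U$. Therefore $z\mapsto S_\alpha\Phi_z$ is within distance $1$ of a polynomial of degree $3n$ on $U$.

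Choose $\mu>0$ so small that the factor in \eqref{BG} with $N=3n$ is at most $e^{\sigma n}$ for all $n$. Suppose that $\|S_\alpha\Phi_z\|_{L^2(D)}\le e^{\sigma n}$ on a set of volume at least $(1-\mu)|U|$. Then the supremum in \eqref{sup} is at most $e^{\sigma n}(e^{\sigma n}+1)+1$, which is impossible for large $n$. Hence $\|S_\alpha\Phi_z\|_{L^2(D)}>e^{\sigma n}$ on a set of volume at least $\mu|U|$. By \eqref{nalpha}, this proves the first assertion. The second follows because the upper limit of subsets of $U$ of volume at least $c$ has volume at least $c$.
\end{proof}

\section{Failure of the Norm Indicator}

In practice, the obstacle is approximated by a sublevel set of $z\mapsto\|g_{\alpha,z}\|$. Even with full aperture, this norm is generally unbounded inside $D$ as $\alpha\to0$, so only the comparison between points matters. The following theorem shows that the comparison can go the wrong way. The incident aperture is arbitrary and may be the whole sphere.

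\begin{thm}\label{th:norm}
Let $\G_1\subset\Sp$ be open and nonempty, let $\bb\in\Sp$, and let $0<\rho_0<1<Z$. There are $\eta,\e_0,c>0$ with the following property. If $\G_2=\G(\bb,\e_2)$ with $\e_2\le\e_0$, then for all sufficiently small $\alpha$,
\[
\|g\|\ge e^{c\Lambda(\alpha)}\,\|g'\|
\]
whenever $g$ and $g'$ are admissible for $(\alpha,\Phi_z)$ and $(\alpha,\Phi_{z'})$, respectively, and
\[
z\in D,\quad\rho(z)\ge\rho_0,\qquad|z'|\le Z,\quad\rho(z')\le\eta .
\]
\end{thm}

\begin{proof}
Choose a cap $\G(\ba,\e_1)\subset\G_1$ with $\ba\ne\pm\bb$ and $\e_1<1$. Let $C_2\ge1$ be the implied constant in Lemma~\ref{compet}, which is independent of the parameters. Set
\[
K=\frac{2C_1}{\rho_0},\qquad\eta=\frac{\rho_0\,\e_1}{3C_2K},\qquad\e_0=\eta^2\e_1^2 .
\]
Lemma~\ref{compet}, with $1$ in place of $\eta$, applies to $z$. By \eqref{low1}, \eqref{coef}, and \eqref{lambda},
\[
\|g\|\ge|(g,f_n)|\ge\frac{c\,\rho_0^{\,n}}{n\,s_n}.
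\]
Lemma~\ref{compet}, with the chosen $\eta$, applies to $z'$ and gives
\[
\|g'\|\le(C_2\eta)^nG_n=\frac{(\rho_0/3)^n}{s_n}.
\]
Thus $\|g\|\ge2^n\|g'\|$ for large $n$, and \eqref{nalpha} yields the theorem.
\end{proof}

\begin{rem}
For small $\alpha$, every sublevel set of the indicator either misses all of $\{z\in D:\rho(z)\ge\rho_0\}$ or contains points at distance $Z-1$ from $D$. Hence no choice of cutoffs, even one that depends on $\alpha$ and on $D$, makes the reconstructions converge to $D$ in the Hausdorff distance. By Lemma~\ref{noise}, the same is true when Morozov's principle is applied separately at each sampling point.
\end{rem}

\begin{rem}
The boundary condition enters the proofs only through \eqref{lambda}. For a sound-hard ball, $\lambda_l=(4\pi i/k)\,j_l'(k)/h_l'(k)$, and \eqref{lambda} holds when $k^2$ is not a Neumann eigenvalue. All three theorems therefore hold in that case too.
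\end{rem}

\end{document}
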